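# Flexibility of affine cones over prime Fano threefolds of genus 9, 10 and 12

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine cones over smooth prime Fano threefolds of genus 9, 10 and 12 are known to admit a nontrivial $\mathbb G_a$-action. We prove that the $\mathbb G_a$-actions generate a group acting infinitely transitively on the punctured cone, for every such threefold of genus 10 or 12 and for a general one of genus 9.

## 1. Introduction

We work over $\mathbb C$. Throughout, $X$ is a smooth Fano threefold with $\operatorname{Pic}X=\mathbb ZH$, where $H=-K_X$, and of genus $g\in\{9,10,12\}$. A line on $X$ is *ordinary* if its normal bundle is $\mathcal O\oplus\mathcal O(-1)$. Otherwise the normal bundle is $\mathcal O(1)\oplus\mathcal O(-2)$ and the line is *special*. The Hilbert scheme of lines has pure dimension one, and its singular points are the special lines [IP, §4.2].

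For an affine variety $V$, let $\operatorname{SAut}V$ be the group generated by all $\mathbb G_a$-actions. The variety is *flexible* if this group is transitive on $V_{\rm reg}$. If $\dim V\ge2$, the action is then $m$-transitive for every $m$ [AFKKZ, Theorem 0.1]. The variety is *flexible in codimension one* if $\operatorname{SAut}V$ has an open orbit whose complement has codimension at least two.

**Previous results.** Kishimoto, Prokhorov and Zaidenberg proved that the affine cones over $X$ admit a nontrivial $\mathbb G_a$-action if $g=12$ [KPZ1], or if $g\in\{9,10\}$ and $X$ contains a special line [KPZ2]. Virin [V] removed the assumption on lines. Alves da Silva, Figueroa, Moraga and Yáñez [AFMY] showed that all these threefolds are of cluster type.

Flexibility is known for cones over intersections of two quadrics [ST], for cones over suitable varieties covered by affine spaces [MPS], and for cones over several families of Fano–Mukai fourfolds [PZ, HT]. To my knowledge it was not known for any threefold of genus 9 or 10, nor for a general threefold of genus 12.

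**Theorem.** *Let $V$ be the affine cone over $X$ in any projective embedding.*

- **(A)** *If $g=10$ or $g=12$, then $V$ is flexible.*
- **(B)** *If $g=9$ and $X$ is general, then $V$ is flexible.*
- **(C)** *If $g=9$ and $X$ contains no special line disjoint from all other lines, then $V$ is flexible in codimension one.*

In all three cases the Makar-Limanov invariant $\mathbb C[V]^{\operatorname{SAut}V}$ is therefore trivial. Its triviality was predicted in [KPZ2, §3] for the genus 10 threefolds with a special line. I do not know whether (B) holds for every threefold of genus 9.

The proof uses open subsets of the cone given by an equation $fv=\gamma$ over the complement of a plane conic, and shows that there are enough of them to exclude every invariant subvariety. The two symmetric families of derivations of such a *suspension* go back to [KZ, AKZ]. Projection from a singular point of a cubic surface was used to produce cylinders in [BPS, V].

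## 2. Additive actions and charts

The ring $R=\bigoplus_nH^0(X,nH)$ is factorial and generated in degree one. Write $V=\operatorname{Spec}R'$. For some $k$, the ring $R'$ is a subring of $\bigoplus_n R_{kn}$ that coincides with it in large degrees. Thus $V\setminus0=(\operatorname{Spec}R\setminus0)/\mu_k$.

We abbreviate "locally nilpotent derivation" to LND. Let $G$ be the group generated by the flows of the homogeneous LNDs of $R$ of positive degree that preserve $R'$. It acts on $V$ through $\operatorname{SAut}V$ and is normalized by scaling. Call an irreducible closed subset $Z\subsetneq X$ *invariant* if its cone in $\operatorname{Spec}R$ is $G$-stable.

**Lemma 2.1.**

1. *Let $h\in R$ be homogeneous, and let $\partial$ be a homogeneous LND of $R[1/h]$ that kills some $0\ne\lambda\in R_1$. Then the $\partial$-orbit of any point with $h\lambda\neq0$ lies in a $G$-orbit. Moreover, $\partial$ kills the equation of every invariant divisor.*
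2. *If $X$ has no invariant divisor, then $V$ is flexible in codimension one. If $X$ has no invariant subvariety, then $V$ is flexible.*

*Proof.* (1) The derivation $\partial$ kills the unit $h$. For suitable large $a,b$, the derivation $h^a\lambda^b\partial$ is an LND of $R$ whose degree is a large multiple of $k$, so it preserves $R'$. It has the same orbits as $\partial$ where $h\lambda\ne0$. An LND that preserves a principal ideal kills its generator.

(2) Suppose $G$ has no open orbit. Then it has a nonconstant rational invariant [AFKKZ, Theorem 1.13]. Write this invariant as a quotient of coprime elements of $R$. Both are killed by the LNDs defining $G$, and so are the prime factors of their homogeneous components. This gives an invariant divisor.

If $G$ has an open orbit, that orbit is stable under scaling. Each component of its complement is then the vertex or the cone over an invariant subvariety. ∎

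Let $\delta(y)$ be a quadratic form in $y=(y_0,y_1,y_2)$. We use the following linear LNDs $\xi$ of $\mathbb C[y]$. Each kills $\delta$ and a nonzero linear form $\lambda_\xi$.

- If $\delta$ has rank 3, take the nonzero nilpotent elements of $\mathfrak{so}(\delta)$. At any point $y\ne0$, those with $\lambda_\xi(y)\ne0$ span the tangent plane to the level set of $\delta$. When $\delta(y)=0$, this plane contains the Euler vector $y$.
- If $\delta=y_0^2$, take $y_0\partial/\partial y_1$ and $y_0\partial/\partial y_2$.
- If $\delta=y_0y_1$, take $y_0\partial/\partial y_2$.

**Definition.** A *chart* consists of algebraically independent elements $y_0,y_1,y_2\in R_1$ and $f\in R$, together with a nonzero quadratic form $\delta(y)$. We require that $f$ be a homogeneous prime not dividing $\delta$, and that
$$R[1/\delta]=\mathbb C[y,1/\delta][f,v],\qquad fv=\gamma(y),$$
for some nonzero homogeneous polynomial $\gamma$.

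**Lemma 2.2.** *Fix a chart.*

1. *If $\delta$ has rank 1 or 3, every invariant subvariety lies in $\{\delta=0\}$.*
2. *If $\delta=y_0y_1$ and $\deg f>1$, every invariant divisor is defined by a linear combination of $y_0$ and $y_1$.*

*Proof.* For $\xi$ as above, define homogeneous derivations of $R[1/\delta]$ by
$$\partial_\xi:(y,f,v)\mapsto(f\,\xi y,\ 0,\ \xi\gamma),\qquad \partial'_\xi:(y,f,v)\mapsto(v\,\xi y,\ \xi\gamma,\ 0).$$
They are locally nilpotent, as one sees after inverting $f$ or $v$ respectively. Both kill $\lambda_\xi$, so Lemma 2.1 applies.

(1) Let $T\subset\mathbb A^3$ be the quadric $\{\delta=1\}$ in rank 3, and the plane $\{y_0=1\}$ if $\delta=y_0^2$. Its preimage in $\operatorname{Spec}R$ is
$$U=\{fv=\gamma\}\subset T\times\mathbb A^2.$$
This maps onto $\{\delta\ne0\}\subset X$. It is smooth, being a nonzero level set of a homogeneous function on the smooth punctured cone. It suffices to show that $U$ lies in one $G$-orbit.

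For $a\neq0$, the $\partial_\xi$ span every tangent space of the connected surface $\{f=a\}\cong T$. So this surface lies in one orbit. The same holds for $\{v=b\}$ with $b\ne0$.

Since $f$ is not a unit of $R[1/\delta]$, the function $\gamma|_T$ has a zero and is nonconstant. It is therefore surjective, because $T$ has no nonconstant units. Hence $\{f=a\}$ always meets $\{v=b\}$, and $U\setminus\{f=v=0\}$ lies in one orbit.

At a point with $f=v=0$, smoothness of $U$ gives $d\gamma|_T\neq0$. Some $\partial_\xi$ then moves the point into $\{v\ne0\}$.

(2) If $\xi\gamma=0$, then $\gamma$ is a product of linear forms in $y_0,y_1$. Then $f$ divides a linear form, which is impossible. So $\xi\gamma\ne0$.

Let $h$ be the prime equation of an invariant divisor. From $\partial_\xi h=0$ we get $h\in\mathbb C(y_0,y_1,f)$. From $\partial'_\xi h=0$ we then get $h\in\mathbb C(y_0,y_1)$. Being homogeneous and prime in $R$, the element $h$ is a linear form. ∎

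## 3. Double projection from a line

We recall Iskovskikh's construction [IP, §4.3]; see also [KPZ2, §2]. Let $L\subset X$ be any line, and let $Y\to X$ be its blowup, with exceptional divisor $E$. Then $E\cong\mathbb F_1$ if $L$ is ordinary and $E\cong\mathbb F_3$ if $L$ is special. Denote the negative section of $E$ by $\Sigma$ and a fibre by $\varphi$.

Only finitely many other lines meet $L$. Their strict transforms, together with $\Sigma$ if $L$ is special, are the curves contracted by the map to the anticanonical model $\overline Y$. Flopping them gives a smooth threefold $Y^+$. This is the blowup $\rho:Y^+\to W$ of a smooth irreducible curve $\Gamma$:

| $g$ | $W$ | degree and genus of $\Gamma$ | $d$ |
|---|---|---|---|
| 9 | $\mathbb P^3$ | 7, 3 | 3 |
| 10 | smooth quadric in $\mathbb P^4$ | 7, 2 | 2 |
| 12 | smooth section $\operatorname{Gr}(2,5)\cap\mathbb P^6$ | 5, 0 | 1 |

The transform $E^+$ of $E$ equals $\rho^*F-\operatorname{Exc}(\rho)$, where $F=F_L\in|\mathcal O_W(d)|$ is an irreducible surface containing $\Gamma$. The class $H_W=\rho^*\mathcal O_W(1)$ corresponds to $H-2E$. The flopped curves lie in $E^+$.

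Let $L^*$ be the union of $L$ and the lines meeting it. Then $X\setminus L^*\cong Y^+\setminus E^+$. The homogeneous coordinate ring $R_W$ of $W$ is factorial. It embeds in $R$, its linear forms becoming the hyperplane sections singular along $L$.

Let $f=f_L\in R_W$ be the equation of $F$. The standard description of a blowup gives
$$R[1/h]=R_W[1/h][I_\Gamma/f]\tag{1}$$
for every homogeneous $h\in R_W$ of positive degree. In particular $R[1/f]=R_W[1/f]$. The unit group of this ring is $\mathbb C^*f^{\mathbb Z}$, so $f$ is prime in $R$.

**Lemma 3.1.** *Let $y_0,y_1,y_2$ be linear forms on $W$, and let $\delta(y)\ne0$ be a quadratic form with $R_W[1/\delta]=\mathbb C[y,1/\delta][f]$. If $g=12$, assume also that $\Gamma\not\subset\{\delta=0\}$. Then these data form a chart, and all prime factors of $\delta$ in $R$ lie in $R_W$.*

*Proof.* The element $f$ does not divide $\delta$ in $R$. For $g=12$ this is the assumption. For $g=9,10$ it holds because $\deg f\ge2$ and $f\notin\mathbb C[y]$.

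In $R_W[1/\delta]$ we have $I_\Gamma=(f,\gamma(y))$ with $\gamma\neq0$, because $\mathbb C[y,1/\delta]$ is factorial. So (1) gives a chart. Finally, the prime factors of $\delta$ in $R_W$ are prime in $R[1/f]$ and not divisible by $f$. Hence they are prime in $R$. ∎

**Lemma 3.2.** *Let $g\ge10$ and $x\in X$. Then $f_L(x)\ne0$ for all but finitely many lines $L$.*

*Proof.* We have $h^0(H)\ge12$. Since $\operatorname{Pic}X=\mathbb ZH$, a pencil in $|H|$ has no fixed component.

A triple point at $x$ imposes at most 10 conditions on $|H|$. Every line or conic through $x$ lies in the base locus of the resulting system. So there are finitely many such curves.

Let $C$ be a line or a smooth conic. Since $X$ is an intersection of quadrics containing no plane, $N_C^*(1)$ is globally generated. Being singular along $C$ therefore imposes at most
$$h^0(\mathcal O_C(1))+h^0(N_C^*(1))=2\deg C+5\le9$$
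conditions. Every line meeting $C$ lies in the base locus, so there are finitely many such lines.

Now let $f_L(x)=0$. Either $x\in L^*$, or $x\in e\setminus E^+$ for a one-dimensional fibre $e$ of $\rho$. The class $H$ corresponds to $H_W+2E^+$, which has degree 2 on $e$. So in the second case $x$ lies on a line or conic that meets $L^*$. In both cases there are finitely many possibilities for $L$. ∎

## 4. Genus 12

**Lemma 4.1.** *If $g=12$ and $L$ is ordinary, then $F$ is not covered by lines.*

*Proof.* A general line of a covering family would meet the quintic $\Gamma$. Its strict transform would have degree at most 1 with respect to $-K_{Y^+}=2H_W-\operatorname{Exc}(\rho)$.

The surface $E$ is the normalization of the image of $E^+$ in $\overline Y$, and $-K_Y|_E=\Sigma+2\varphi$. So these lines correspond to the fibres $\varphi$. But a general fibre avoids the flopping curves and has $(H-2E)\cdot\varphi=2$. It therefore maps to a conic, a contradiction. ∎

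**Proposition 4.2.** *Let $g=12$, let $L$ be ordinary, and let $x\in W\setminus F$. There is a chart with $\delta$ of rank 1 or 3 and $\delta(x)\ne0$.*

*Proof.* Write $W=\operatorname{Gr}(2,5)\cap\{h_1=h_2=h_3=0\}$. Let $P=[e_1\wedge e_2]$ be a general point of $F$. It is a smooth point of $F$, and by Lemma 4.1 it lies on no line of $F$. Write bivectors as
$$t\,e_1\wedge e_2+e_1\wedge a+e_2\wedge b+y,\qquad a,b\in\mathbb C^3,\quad y\in\Lambda^2\mathbb C^3.$$
A nonzero $y$ determines a plane $K_y\subset\mathbb C^3$. The Plücker equations then say that $a,b\in K_y$, and they determine $t$.

The forms $h_1,h_2,h_3,f$ vanish at $P$, so they do not involve $t$. They define an affine-linear map $K_y^2\to\mathbb C^4$. The bundle $K$ on $\mathbb P^2$ has determinant $\mathcal O(-1)$, so the determinant of the linear part is a quadratic form $\delta(y)$. By construction,
$$\delta(y)=0\iff K_y^2\cap T_PF\ne0.\tag{2}$$

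Every nonzero $(a,b)\in T_PF$ has $a\wedge b\ne0$, since otherwise it would define a line of $F$ through $P$. Hence $\{\delta=0\}\subset\mathbb P^2$ is the image of $\mathbb P(T_PF)$ under $(a,b)\mapsto a\wedge b$. It is irreducible, so $\delta$ has rank 1 or 3. Inverting the affine-linear map gives
$$R_W[1/\delta]=\mathbb C[y,1/\delta][f].$$

For any four-dimensional subspace $U\subset\mathbb C^5$, the intersection $\operatorname{Gr}(2,U)\cap W$ is a plane conic, because $W$ contains no surface of degree at most 2. The fibres of $y:W\dashrightarrow\mathbb P^2$ lie in such conics, and $\{y=0\}$ consists of the finitely many lines of $W$ through $P$. So $y$ is defined and nonconstant on a dense subset of $\Gamma$.

Suppose $\Gamma\subset\{\delta=0\}$. By degeneracy of the affine-linear map, a general point of $\Gamma$ lies on a curve of $F$ contracted by $y$. These curves sweep out $F$, so $\delta|_F=0$. This is false, since $f$ is not a unit of $R_W[1/\delta]$. Thus Lemma 3.1 gives a chart.

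It remains to show that $\delta(x)\neq0$. Let $U_x,U_P\subset\mathbb C^5$ be the planes corresponding to $x$ and $P$, and consider
$$F\dashrightarrow\mathbb P^2,\qquad P\mapsto U_P+U_x.$$
Its fibres lie in conics through $x$. Since $x\notin F$, any curve it contracts is a line. By Lemma 4.1 the map is generically finite, hence unramified at the general point $P$. The kernel of its differential at $P$ is $K_{y(x)}^2\cap T_PF$. Now (2) gives $\delta(x)\ne0$. ∎

*Proof of (A) for $g=12$.* Suppose $X$ has an ordinary line. Then it has infinitely many. By Lemma 3.2, Proposition 4.2 and Lemma 2.2, no point of $X$ lies on an invariant subvariety.

Otherwise $X$ is the Mukai–Umemura threefold [Pr]. It is the closure of the orbit $\mathrm{PGL}_2/\mathfrak A_5$ in $\mathbb P(\mathbb C\oplus S^{12}\mathbb C^2)$. This orbit is the complement of the invariant hyperplane section, and $X$ has no $\mathrm{PGL}_2$-fixed point [MU]. Also, $\{\lambda\ne0\}\cong\mathbb A^3$ for some $\lambda\in R_1$ [Fu].

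The form $\lambda$ is not $\mathrm{PGL}_2$-invariant, because $\mathrm{PGL}_2/\mathfrak A_5\not\cong\mathbb A^3$. So the span of its translates contains $S^{12}\mathbb C^2$, and the translates have no common zero on $X$. Applying Lemma 2.1(1) to the translations of the corresponding copies of $\mathbb A^3$ excludes all invariant subvarieties.

In both cases Lemma 2.1(2) finishes the proof. ∎

## 5. Genus 10

For $g=10$ there are only finitely many special lines ([Pr]; see [KPZ2, §1.2]). For an ordinary line, $F$ is a quartic del Pezzo surface with at worst Du Val singularities [KPZ2, §2].

**Lemma 5.1.** *For all but finitely many $L$, the surface $F_L$ contains a line lying in its smooth locus.*

*Proof.* **Step 1: choice of $L$.** For a point $x$ of an ordinary line $L$, let $\Pi_{L,x}\subset T_xX$ be the plane defined by the subbundle $\mathcal O\subset N_L$.

Consider a one-parameter family of pairs of distinct ordinary lines $L,L'$ meeting at a point $x$. Both lines move, since each line meets only finitely many others. At a general parameter, the velocity of $x$ lies in $\Pi_{L,x}\cap\Pi_{L',x}$ and is tangent to neither line. Consequently
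$$T_xL\subset\Pi_{L',x}\ \Longrightarrow\ \Pi_{L,x}=\Pi_{L',x}\supset T_xL'.\tag{3}$$
After discarding finitely many $L$, we may assume that $L$ and all lines $L'$ meeting it are ordinary and satisfy (3).

**Step 2: the minimal resolution $S$ of $F$.** The surface $E^+$ is Gorenstein and its dualizing sheaf is pulled back from the Du Val surface $F$. So $E^+$ is normal and is dominated by $S$. Since $E$ is the normalization of the image of $E^+$ in $\overline Y$, we obtain birational morphisms
$$S\to E^+\to E=\mathbb F_1.$$
Their composition blows up four points, possibly infinitely near. The surface $S$ has no curve of self-intersection below $-2$. We need two further facts.

(i) *Infinitely near points occur only over $\Sigma$.* Suppose the strict transform of $L'$ meets $E$ off $\Sigma$. By (3), $T_xL\not\subset\Pi_{L',x}$. The normal bundle of this strict transform then has degree $-2$ and no sections, so it is $\mathcal O(-1)^2$. Its flop blows up the transversal surface $E$ exactly once.

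(ii) *A $(-2)$-curve of $S$ that is not exceptional over $E$ is the transform of $\Sigma$ or of a fibre. No two such curves are joined by a chain of $(-2)$-curves.* Indeed, such a curve gives a curve on $E^+$ contracted by $\rho$, that is, a fibre of $\rho$. It has degree 1 with respect to $\Sigma+2\varphi$. Distinct fibres of $\rho$ map to distinct points of $F$.

**Step 3: finding the line.** We need a $(-1)$-curve on $S$ disjoint from all $(-2)$-curves. On a weak del Pezzo surface, a class $c$ with $c^2=c\cdot K_S=-1$ that is orthogonal to all $(-2)$-curves is represented by such a curve. Use the standard basis $l,e_0,\dots,e_4$ of $\operatorname{Pic}S$, where $e_0$ is the pullback of $\Sigma$.

If no fibre becomes a $(-2)$-curve, then all $(-2)$-curves have classes $e_i-e_j$. Take $c=2l-\sum e_i$.

Suppose some fibre becomes a $(-2)$-curve but $\Sigma$ does not. By (i), the four points are distinct. After renumbering, the $(-2)$-curves are $l-e_0-e_1-e_2$ and possibly $l-e_0-e_3-e_4$. Take $c=l-e_1-e_3$.

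Finally, suppose that both $\Sigma$ and a fibre $\varphi$ become $(-2)$-curves. By (ii), $\varphi$ passes through the unique blown-up point $q\in\Sigma$, so it is the only such fibre. Every blown-up point infinitely near $q$ lies on the transform of $\varphi$, since otherwise a chain of $(-2)$-curves would join $\varphi$ to $\Sigma$. Exactly two of the four points lie on $\varphi$. By (i), the other two are distinct points off $\Sigma\cup\varphi$. The exceptional curve over either of them works. ∎

*Proof of (A) for $g=10$.* Suppose $Z$ is invariant. By Lemmas 3.2 and 5.1, choose $L$ such that $Z\not\subset\{f=0\}$ and $F_{\rm reg}$ contains a line $\ell$. If $Z$ is a surface, also require $L\not\subset\operatorname{Sing}Z$.

**Step 1: a chart.** Choose coordinates $x=(x_0,x_1)$ and $y=(y_0,y_1,y_2)$ on $\mathbb P^4$ with $\ell=\{y=0\}$. Let $Q$ be the equation of $W$. Then
$$\binom Qf=M(y)x+c(y),$$
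where $M$ is a $2\times2$ matrix of linear forms and $c$ is a column of quadratic forms. Put $\delta=\det M$.

Since $F$ is smooth along $\ell$, the map $y\mapsto M(y)x$ is a surjection $\mathcal O_\ell^3\to\mathcal O_\ell(1)^2$. Its kernel is $\mathcal O_\ell(-2)$. The dual sequence gives $H^0(\mathcal O_\ell^3)\cong H^0(\mathcal O_\ell(2))$, so the kernel traces out a smooth conic in $\mathbb P^2$. This conic is $\{\delta=0\}$. Thus $\delta$ has rank 3, and $M(y)\neq0$ for $y\neq0$.

Solving for $x$ shows that Lemma 3.1 applies. Hence $Z\subset\{\delta=0\}$. If $Z$ were a surface, its equation would lie in $R_W$, so $Z$ would be singular along $L$. Therefore $\dim Z\le1$. Let $Z_W\subset W$ be the closure of the image of $Z\cap\{f\ne0\}$.

**Step 2: $Z_W$ is a line, and it meets $F$ only at a point of $\ell$.** For nilpotent $\xi\in\mathfrak{so}(\delta)$, acting on the variables $y$ only, define
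$$\partial y=\delta\,\xi y,\qquad \partial x=-\operatorname{adj}(M)\binom{\xi Q}{\xi f}.$$
This derivation kills $Q$, $f$ and $\lambda_\xi$, and it equals $\delta\xi$ on $\mathbb C[y,1/\delta][f]$. So it is a homogeneous LND of $R_W[1/f]=R[1/f]$.

Take a point $(x,y)$ of the cone with $\delta=0$ and $f\ne0$. Then $y\ne0$ and $M(y)$ has rank one. Choose constants $(\alpha,\beta)\ne0$ with $(\alpha,\beta)M(y)=0$. We have $\beta\neq0$, since otherwise $W$ would contain the plane spanned by $\ell$ and this point.

The quadric $P=\alpha Q+\beta f$ has vanishing $x$-derivatives at the point. Euler's formula gives
$$\sum y_i\,\partial P/\partial y_i=2\beta f\ne0.$$
So $\xi P\ne0$ there for some $\xi$ with $\lambda_\xi(y)\neq0$. The rows of $\operatorname{adj}M(y)$ span the line through $(\alpha,\beta)$. Hence $\partial x\ne0$, while $\partial y=0$.

The orbit of the point is therefore the affine line $(x+\ker M(y),\,y)$, on which $f$ is constant. Applying this to a point over $Z$ proves the claim.

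**Step 3: the contradiction.** If $F$ is smooth, repeat Steps 1 and 2 with a line of $F$ disjoint from $\ell$. This contradicts the claim of Step 2.

Suppose $F$ is singular at a point $p$. Choose coordinates $t,z_0,\dots,z_3$ with $p=\{z=0\}$ and $Q=tz_0+q(z)$. After subtracting a multiple of $Q$, we may assume that $f\in\mathbb C[z]$.

This form has rank 4. Otherwise every line on the quadric $\{f=0\}\subset\mathbb P^4$ would meet its singular locus, contrary to $\ell\subset F_{\rm reg}$. After a linear change preserving $\mathbb Cz_0$,
$$f=z_0^2+z_1z_2+z_3^2\qquad\text{or}\qquad f=z_0z_3+z_1z_2.$$

We have $R[1/(z_0f)]=\mathbb C[z][1/(z_0f)]$. In the first case use the nilpotent elements of $\mathfrak{so}(z_1z_2+z_3^2)$. In the second use $z_0\partial_1-z_2\partial_3$ and $z_0\partial_2-z_1\partial_3$, where $\partial_i=\partial/\partial z_i$. These LNDs kill $z_0$ and $f$. On the affine space $\{z_0=1\}$, they generate a group whose orbits are two-dimensional, apart from at most one fixed point.

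Hence the line $Z_W$ lies in $W\cap\{z_0=0\}$, which is a quadric cone with vertex $p$. So $p\in Z_W\cap F$. Since $p\notin\ell$, this contradicts Step 2. There is no invariant subvariety, and Lemma 2.1 applies. ∎

## 6. Genus 9

### 6.1. Three concurrent lines

Virin [V] proved the analogue of the next proposition in genus 10, and a weaker alternative in genus 9. We use the classical triple point formula for immersions.

**Proposition 6.1.** *If $g=9$ and all lines are ordinary, then some point of $X$ lies on three distinct lines.*

*Proof.* Let $S\to\tau$ be the universal line over the smooth, possibly disconnected, Hilbert scheme of lines. The evaluation map $e:S\to X$ is unramified because all lines are ordinary. It is generically injective because each line meets only finitely many others. Its normal line bundle has class $N=H+K_S$.

Write $e_*[S]=rH$ with $r\ge1$, and put $\chi=\deg K_\tau$. On the ruled surface $S$,
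$$H^2=16r,\qquad H\cdot K_S=\chi-16r,\qquad K_S^2=-4\chi,\qquad c_2(S)=-2\chi.$$
Since $c_2(X)\cdot H=24$, we get $24r=c_2(S)-K_S\cdot N=\chi+16r$. Therefore
$$\chi=8r,\qquad H\cdot N=8r,\qquad N^2=-32r.$$

The double point divisor $D\subset S$ has class $rH-N$. Suppose no point has three preimages. Then $D$ is isomorphic, as a scheme, to the complement of the diagonal in $S\times_XS$. It carries an involution $\iota$. Locally $D$ is cut out by the equation of the other branch, so $\mathcal O_D(D)\cong\iota^*(N|_D)$. Taking degrees,
$$0=D\cdot(D-N)=8r(2r^2-3r-8).$$
This equation has no positive integer solution. ∎

### 6.2. Charts at a point on three lines

By Mukai's theorem [BKM], $X$ is a transversal linear section of codimension three of $\mathbf L=\operatorname{LG}(3,6)\subset\mathbb P^{13}$. Use coordinates $(s,A,B,w)$, where $A$ and $B$ are symmetric $3\times3$ matrices. The equations of $\mathbf L$ are
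$$\operatorname{adj}A=sB,\qquad\operatorname{adj}B=wA,\qquad AB=swI.\tag{4}$$
The lines of $\mathbf L$ through $p=(1,0,0,0)$ have directions $A=aa^T$.

Suppose three distinct lines of $X$ pass through $p$. Their vectors $a$ are independent, since otherwise $X$ would contain a quadric cone. We may take these vectors to be the standard basis.

For $\{i,j,k\}=\{1,2,3\}$, put $b_i=B_{ii}$ and $u_i=B_{jk}$. By transversality at $p$, the equations of $X$ take the form
$$A_{jk}=\sum_m\Phi_{im}b_m+l_i(u,w),\qquad i=1,2,3,\tag{5}$$
with a constant matrix $\Phi$ and linear forms $l_i$.

*Every column of $\Phi$ has a nonzero off-diagonal entry.* Suppose $\Phi_{21}=\Phi_{31}=0$. Consider the three-dimensional quadric in $\mathbf L$ where $w=0$, the first row of $A$ vanishes, and all entries of $B$ except $b_1$ vanish. Two of the equations (5) hold on it. So $X$ contains a surface of degree at most 2, which is impossible.

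*Every row of $\Phi$ has a nonzero off-diagonal entry.* At a point $(s,\operatorname{diag}(x,0,0),0,0)$ of the first line, linearizing (4) gives $db_1=du_2=du_3=dw=0$ and
$$s\,du_1=-x\,dA_{23},\qquad s\,db_2=x\,dA_{33},\qquad s\,db_3=x\,dA_{22}.\tag{6}$$
Let $\kappa$ be the coefficient of $u_1$ in $l_1$. If $\Phi_{12}=\Phi_{13}=0$, the first equation (5) has differential $dA_{23}-\kappa\,du_1$. This vanishes at $(s,x)=(-\kappa,1)$, contradicting transversality.

Substituting (5) into $\operatorname{adj}B=wA$ gives a linear system for $b=(b_1,b_2,b_3)$:
$$(\operatorname{diag}(u)+w\Phi)\,b=(u_ju_k-wl_i)_{i=1,2,3}.\tag{7}$$
Put
$$t_i=u_i+\Phi_{ii}w,\qquad a_i=\Phi_{jk}\Phi_{kj},\qquad c_+=\Phi_{12}\Phi_{23}\Phi_{31},\qquad c_-=\Phi_{13}\Phi_{32}\Phi_{21}.$$
Then $c_+c_-=a_1a_2a_3$. The determinant and principal $2\times2$ minors of (7) are
$$f=t_1t_2t_3-w^2\sum a_it_i+(c_++c_-)w^3,\qquad\delta_i=t_jt_k-a_iw^2.$$

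**Proposition 6.2.** *For each $i$, the data $y=(t_j,t_k,w)$, $f$ and $\delta_i$ form a chart. Moreover, $X$ has no invariant divisor.*

*Proof.* First, $f$ is irreducible in $\mathbb C[u,w]$. Up to renumbering, a linear factor would be $t_1-cw$. This forces $c=a_2=a_3=c_++c_-=0$, and so $c_\pm=0$. By the row condition we may assume $\Phi_{12}\ne0$. Then $\Phi_{21}=0$, so the column and row conditions give $\Phi_{31}\Phi_{23}\ne0$. Thus $c_+\ne0$, a contradiction.

Next we show that
$$R[1/\delta_1]=\mathbb C[u,w,b_1][1/\delta_1].\tag{8}$$
The right side contains $b_2,b_3$ by (7), and the off-diagonal entries of $A$ by (5). By (4) it contains $wA_{ii}$, $u_3A_{11}$, $u_3A_{22}$ and $u_2A_{33}$. Since $\delta_1\in(w,u_2u_3)$, it contains each $A_{ii}$. The same argument then gives $s$.

If $fw\ne0$, equations (7) and (4) determine a unique point of the cone from $(u,w)$. So $u_1,u_2,u_3,w$ are algebraically independent, and $R[1/(fw)]=\mathbb C[u,w][1/(fw)]$. By (8), the same equality holds with $f\delta_1$ in place of $fw$. Since $f\in(w,\delta_1)$, we obtain
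$$R[1/f]=\mathbb C[u,w][1/f].$$
As in §3, it follows that $f$ is prime in $R$. It does not divide $\delta_1$, by degree.

We have $f=t_1\delta_1+c(y)$ for a cubic form $c$ in $y=(t_2,t_3,w)$. Hence $\mathbb C[u,w][1/\delta_1]=\mathbb C[y,1/\delta_1][f]$. By Cramer's rule, this ring contains $fb_1$. Subtracting a suitable element of the ring from $b_1$ and multiplying by a power of $\delta_1$, we get a generator $v$ of (8) with $fv=\gamma(y)$.

If $\gamma=0$, then $R\subset\mathbb C[u,w][1/\delta_1]\cap\mathbb C[u,w][1/f]=\mathbb C[u,w]$. This contradicts $\dim R_1=11$. So we have a chart, and likewise for $i=2,3$.

Let $h$ be the equation of an invariant divisor. If $a_i\ne0$, then $\delta_i$ is prime in $R$, and Lemma 2.2 shows that $h$ is proportional to $\delta_i$. If $a_i=0$, it shows that $h\in\langle t_j,t_k\rangle$. These conditions cannot hold for all three values of $i$. ∎

**Lemma 6.3.** *If $a_1a_2a_3\ne0$ and $c_+\ne c_-$, then every invariant subvariety lies in*
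$$\{w=u_1u_2=u_1u_3=u_2u_3=0\}.$$

*Proof.* By Lemma 2.2, an invariant subvariety lies in $\{\delta_1=\delta_2=\delta_3=0\}$. Suppose it has a point with $w=1$. There $(t_1t_2t_3)^2=c_+c_-$, so
$$f=c_++c_--2t_1t_2t_3\ne0.$$

Write $f=t_1\delta_1+c(y)$ as above. Consider the LND of $R[1/f]$ given by $\partial y=\delta_1\xi y$ and $\partial t_1=-\xi c$. At our point $\delta_1=0$ and $c\neq0$. By Euler's formula, $\xi c\ne0$ there for some $\xi$ with $\lambda_\xi(y)\ne0$. The orbit then changes $t_1$ and fixes $y$. Since $t_3\ne0$, it leaves $\{\delta_2=0\}$, a contradiction.

So $w=0$ on the subvariety, and then $\delta_i=u_ju_k$. ∎

### 6.3. Proof of (B)

We use two points, each lying on three lines. Triples of concurrent lines in $\mathbf L$ with independent vectors $a$ form a smooth irreducible variety of dimension $6+3\cdot2=12$. Each triple spans a $\mathbb P^3$.

Let $\mathcal I$ parametrize two such triples with disjoint spans, together with a $\mathbb P^{10}$ containing both. It is smooth and irreducible, of dimension
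$$24+9=33=\dim\operatorname{Gr}(11,14).$$

Up to $\operatorname{Sp}_6$, a general point of $\mathcal I$ has the following form. The first triple is the standard one of §6.2. The second is the standard one in the coordinates
$$(s',A',B',w')=(w,\ \beta^{-1}B\beta^{-T},\ \beta^TA\beta,\ s),$$
which also satisfy (4). Here $\beta\in\operatorname{SL}_3$ is general. The linear section is
$$\operatorname{off}(A)=\Lambda\operatorname{off}(A'),\tag{9}$$
where $\operatorname{off}$ is the column of the three off-diagonal entries and $\Lambda\in\operatorname{GL}_3$ is general.

Six general squares form a basis of $S^2\mathbb C^3$. So the map $B\mapsto\operatorname{off}(A')$ is invertible on diagonal matrices $B$. Thus the matrix $\Phi$ of the first triple is $\Lambda$ times a fixed invertible matrix. Similarly, that of the second triple is $\Lambda^{-1}$ times a fixed invertible matrix. Both therefore satisfy $a_1a_2a_3\ne0$ and $c_+\ne\pm c_-$.

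**The map $\mathcal I\to\operatorname{Gr}(11,14)$ is dominant.** It suffices to show that neither triple deforms to first order inside the section (9).

In the chart $s=1$, lines of $\mathbf L$ have the form $A=A_0+x\,aa^T$. A first-order displacement of $p$ inside the section is a diagonal matrix $\operatorname{diag}(d_1,d_2,d_3)$. By (5) and (6), the $i$-th line can follow it only if
$$\Phi_{ij}d_k+\Phi_{ik}d_j=0.$$
These three equations have determinant $c_++c_-\ne0$, so $p$ does not move. The directions $aa^T$ must then remain diagonal, so they do not move either. The second triple is symmetric.

Hence a general $X$ has the form (9) with $\beta$ and $\Lambda$ general.

**Such an $X$ has no invariant subvariety.** Apply Lemma 6.3 to both triples. An invariant subvariety lies in the set $\Omega\subset\mathbf L$ of points $(0,aa^T,bb^T,0)$ such that $a^Tb=0$, some coordinate of $b$ is zero, and some coordinate of $\beta^Ta$ is zero.

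The set $\Omega$ does not depend on $\Lambda$, and $\dim\Omega\le2$. Indeed, $a$ and $b$ range over finitely many pairs of planes in $\mathbb C^3$, and $a^Tb$ does not vanish identically on any pair of planes.

No point of $\Omega$ has $\operatorname{off}(A)=\operatorname{off}(A')=0$. Such a point would have $a$ proportional to a basis vector and $b$ proportional to a column of $\beta$. All entries of $\beta$ are nonzero, so this forces $a=b=0$.

Consequently, for each point of $\Omega$, the set of $\Lambda$ satisfying (9) is empty or has codimension three. So $X\cap\Omega=\varnothing$ for general $\Lambda$. Lemma 2.1 proves (B). ∎

### 6.4. Proof of (C)

By Propositions 6.1 and 6.2, we may assume that $X$ has a special line $L$. We return to the notation of §3 and use the following results of [KPZ2, §2]:

- For any line, the cubic $F$ is not a cone, and the flopped curves are strict transforms of lines of $F$.
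- The cubic $F$ is non-normal if and only if the line is special.

At any singular point of $F$ we can therefore write $f=t\delta(y)+c(y)$ with $\delta\neq0$. By Lemma 3.1 this gives a chart.

An irreducible non-normal cubic that is not a cone has one of the classical equations
$$z_0^2z_2+z_1^2z_3,\qquad z_0^2z_3+z_0z_1z_2+z_1^3.$$
For the first, the charts with $\delta=z_0^2$ and $\delta=z_1^2$ exclude all invariant divisors. For the second, the chart with $\delta=z_0^2$ leaves only $\{z_0=0\}$. Suppose this divisor is invariant. By hypothesis, some line $L'\ne L$ meets $L$.

*The cubic $F_{L'}$ is singular.* Otherwise every flopped curve in the construction for $L'$ is a $(-1)$-curve on the smooth surface $E^+$, and has intersection number $-1$ with $E^+$. All the flops are then Atiyah flops (compare [V]). So the transform of $L$ in $\operatorname{Bl}_{L'}X$ has normal bundle $\mathcal O(-1)^2$. This bundle would inject into $N_L=\mathcal O(1)\oplus\mathcal O(-2)$, which is impossible.

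Apply Lemmas 2.2 and 3.1 to a chart given by a singular point of $F_{L'}$. They show that the invariant divisor $\{z_0=0\}$ is singular along $L'$. We now compute its multiplicity along $L'$ using the construction for $L$.

For a flopping curve $C\subset Y$, the valuation $\operatorname{mult}_C$ has discrepancy one on $Y$, and hence on $Y^+$. Since $Y^+$ is smooth, it equals $\operatorname{mult}_{C^+}$ for a flopped curve $C^+$. Distinct curves $C$ give distinct curves $C^+$.

Let $\Pi\in|H-2E|$ and $\Pi^+\in|H_W|$ be corresponding divisors. Then $\Pi+E$ and $\Pi^++E^+$ are pullbacks of one Cartier divisor on $\overline Y$. Therefore
$$\operatorname{mult}_C(\Pi+E)=\operatorname{mult}_{C^+}(\Pi^++E^+).$$

Take $C=\Sigma$ and $\Pi$ general. Since $\Sigma\subset E$ and $\Pi\cdot\Sigma=-1$, the left side is at least 2. So $\Sigma^+$ lies over the double line $\{z_0=z_1=0\}$ of $F$.

Now take $C$ to be the transform of $L'$, and let $\Pi^+$ be the pullback of the plane $\{z_0=0\}$. Then $C^+$ lies over a different line of $F$. The surface $F$ is generically smooth along that line, and the plane does not contain it. So the right side equals 1.

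Thus $\{z_0=0\}\subset X$ has multiplicity one along $L'$, a contradiction. There is no invariant divisor, and Lemma 2.1 proves (C). ∎
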